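\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Tm}{T_{\max}}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[A short analysis of a tumor growth model]{A short analysis of a mixture model of tumor growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Lowengrub, Titi and Zhao on the Cahn-Hilliard-Hele-Shaw system in a rectangle or a box: existence of strong solutions for large data (global in 2D, local in 3D), uniqueness, higher order and Gevrey regularity, and exponential convergence to constant states. A cancellation in the convective term reduces the local theory to one Sobolev inequality and one contraction. In 2D, the lifespan given by the contraction and the energy law together exclude blow-up. No approximation scheme, compactness argument or higher order energy estimate is needed.
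\end{abstract}

\maketitle

\section{Introduction}

A solid tumor and its host tissue can be modeled as two components of a mixture, separated by a thin layer in which cell adhesion acts like surface tension \cite{WLFC}. Without cell proliferation, and with the physical constants normalized as in \cite{LTZ}, the basic model of this kind is the Cahn-Hilliard-Hele-Shaw system
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\phi_t+\vv\cdot\nabla\phi=\Delta\mu,\qquad \mu=\phi^3-\phi-\Delta\phi,\\
&\vv=-\nabla P+\mu\nabla\phi,\qquad \nabla\cdot\vv=0.
\end{aligned}
\right.
\end{equation}
The unknowns are the order parameter $\phi$, the chemical potential $\mu$, the velocity $\vv$ and the pressure $P$. We work in $\Omega=[0,L_1]\times\dots\times[0,L_d]$, $d=2,3$, write $L=\max_jL_j$, and impose
\begin{equation}\label{bc}
\phi(\cdot,0)=\phi^0,\qquad
\vv\cdot\nn=\partial_\nn\phi=\partial_\nn\mu=0\ \ \text{on }\partial\Omega.
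\end{equation}

Lowengrub, Titi and Zhao \cite{LTZ} established well-posedness, regularity and decay for this problem. Wang and Zhang \cite{WZ} had treated periodic data in $H^r$, $r>1+d/2$, with variable viscosity; the long-time behavior in that setting is studied in \cite{WW}. Later work covers mass sources and more general domains \cite{JWZ}, logarithmic potentials \cite{GGW,G}, and uniqueness of weak solutions in 2D \cite{G}. In \cite{LTZ,WZ,JWZ}, solutions are obtained from Galerkin approximations by compactness. Strong solutions then require an $H^2$ energy estimate, and uniqueness and smoothing require further estimates of their own. Our purpose is to prove all the theorems of \cite{LTZ} without this machinery.

Let $\mathcal V$ consist of the $f\in C^\infty(\overline\Omega)$ with $\partial_\nn f=\partial_\nn\Delta f=0$ on $\partial\Omega$. Its closures in $L^2$, $H^2$ and $H^4$ are denoted by $H$, $V$ and $W$. We set
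$$
Y_T=C([0,T];V)\cap L^2(0,T;W),\qquad \Lambda=(I-\Delta)^{1/2},
$$
where $\Delta$ is the Neumann Laplacian, and we write $\bar\phi$ for the average of $\phi^0$. Strong solutions are recalled in Definition \ref{def}. The main theorem is the following.

\begin{theorem}[2D global and 3D local existence]\label{t1}
For every $\phi^0\in V$, problem \eqref{sys}--\eqref{bc} has a strong solution $\phi\in Y_T$. Here $T>0$ is arbitrary if $d=2$, and $T=c(\Omega)(1+\|\phi^0\|_{H^2})^{-8}$ if $d=3$. Moreover,
$$
\mu\in C([0,T];H)\cap L^2(0,T;V),\quad \vv\in L^2(0,T;H^1(\Omega)^d),\quad P\in L^2(0,T;H^2(\Omega)).
$$
\end{theorem}

The next two statements come out of the same construction.

\begin{theorem}[2D \& 3D uniqueness and continuous dependence]\label{t2}
Strong solutions are unique. If $\phi$ is a strong solution on $[0,T]$, then every $\psi^0\in V$ close enough to $\phi^0$ has a strong solution $\psi$ on $[0,T]$, and $\|\phi-\psi\|_{Y_T}\le C\|\phi^0-\psi^0\|_{H^2}$ with $C$ independent of $\psi^0$.
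\end{theorem}

\begin{theorem}[2D \& 3D higher order and Gevrey regularity]\label{t3}
Let $\phi$ be a strong solution on $[0,T]$. There are $\tau,M>0$, depending only on $\Omega$ and on a bound for $\sup_{[0,T]}\|\phi\|_{H^2}$, such that
\begin{equation}\label{gev}
\|e^{\rho(t)\Lambda}\phi(t)\|_{H^2}\le M,\qquad \rho(t)=\min\{t,\tau\}^{1/4},\quad 0\le t\le T.
\end{equation}
In particular $\phi(t)$ is analytic for $0<t\le T$. For these $t$ and all $\alpha>0$,
\begin{equation}\label{high}
\|\phi(t)\|_{H^4}^2\le\frac{C(T)}{t},\qquad
\int_0^t\xi^{\alpha+1}\|\phi(\xi)\|_{H^6}^2\,d\xi\le C(T)\frac{t^\alpha}{\alpha},
\end{equation}
where $C(T)$ increases with $T$.
\end{theorem}

The last two statements concern large times.

\begin{theorem}[2D \& 3D decay of small perturbations]\label{t4}
Suppose that $3\bar\phi^2-1>-\pi^2/L^2$. There is $\delta=\delta(\bar\phi,\Omega)>0$ such that, if $\phi^0\in V$ and $\|\phi^0-\bar\phi\|_{H^2}\le\delta$, then the solution is global and
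\begin{equation}\label{decay}
\|\phi(t)-\bar\phi\|_{H^2}^2\le Ce^{-\beta t},\qquad t\ge0,
\end{equation}
for some constants $C,\beta>0$.
\end{theorem}

\begin{theorem}[2D decay of large perturbations]\label{t5}
If $d=2$ and $L<\pi$, then \eqref{decay} holds for every $\phi^0\in V$.
\end{theorem}

\begin{remark}
These five statements contain, in order, Theorems 1.1--1.2, 1.3, 1.4--1.5, 1.6--1.7 and 1.8 of \cite{LTZ}. There, analyticity is proved for $\phi^0\in W$, and small perturbations are shown to decay in $H^1$ when $\bar\phi>1/\sqrt3$. No result of \cite{LTZ} is used below.
\end{remark}

The proof rests on one observation. After the velocity is eliminated, the convective term is cubic and contains four derivatives. Incompressibility allows us to put exactly one on each of the three factors and one on the product. Hence the nonlinearity costs no more than $\nabla(|\nabla\phi|^3)$, and by Sobolev's inequality it maps $H^{1+d/3}$ to $H^{-1}$. A contraction then gives the whole local theory. In 2D the resulting lifespan is of order $\|\phi^0\|_{H^{5/3}}^{-6}$, while the energy law makes $\|\phi\|_{H^{5/3}}^6$ integrable in time. These two facts are incompatible with blow-up.

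Several ingredients are borrowed. The fixed point scheme is that of Fujita and Kato \cite{FK}, and the comparison of a blow-up rate with the energy goes back to Leray \cite{Le}. Gevrey weights are due to Foias and Temam \cite{FT}. For their use inside a fixed point see Lemari\'e-Rieusset \cite{LR}, and Bae and Biswas \cite{BB}, who include the Cahn-Hilliard equation without flow. The reflection in Section 2 and the identities in Sections 6 and 7 are standard and appear in \cite{LTZ}. The stress form of the capillary force is exploited in \cite{GGW,G}, and our cancellation is related to the vorticity bound in \cite{G}. What we have not found in earlier work is the estimate of Lemma \ref{cubic} and the resulting route to global existence.

Section 2 contains the two lemmas on which everything depends. Sections 3--5 develop the local theory, Section 6 proves global existence in 2D, and Section 7 treats the long-time dynamics.

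\section{Preliminaries and functional setting}

Let $\T=\prod_j\mathbb R/2L_j\mathbb Z$, with Lebesgue measure normalized to have mass one. We expand $f=\sum_kf_ke^{ik\cdot x}$ over $k\in\prod_j(\pi/L_j)\mathbb Z$, and put
$$
\br k=(1+|k|^2)^{1/2},\qquad \|f\|_r^2=\sum_k\br k^{2r}|f_k|^2,\qquad \|f\|=\|f\|_0 .
$$
Thus $\Lambda$ has symbol $\br k$. Let $H^r_e$ be the space of real elements of $H^r(\T)$ that are even in each variable. We use the Sobolev embeddings (see e.g.\ \cite{BO})
\begin{equation}\label{sob}
H^{d/3}(\T)\subset L^6(\T),\qquad H^2(\T)\subset L^\infty(\T).
\end{equation}
With H\"older's inequality they give $\|fg\|_r\le C\|f\|_2\|g\|_r$ for $r=1,2$.

If $f\in\mathcal V$, then $\partial_jf=0$ on the faces normal to the $x_j$-axis, and hence also $\partial_j^3f=\partial_j\Delta f=0$ there. So the even periodic extension of $f$ is of class $C^4$. Conversely, even trigonometric polynomials belong to $\mathcal V$. Extension therefore identifies $H,V,W$ with $H^0_e,H^2_e,H^4_e$, with equivalent norms.

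The Leray projection $\PP$ on $\T$ acts on the mode $k$ by the orthogonal projection $\Pi_k$ onto $k^\perp$. Consider a field $\mathbf f$ whose $j$-th component is odd in $x_j$ and even in the other variables, such as $\mu\nabla\phi$. In the decomposition $\mathbf f=\PP\mathbf f+\nabla P$, the field $\PP\mathbf f$ has the same symmetries and $P$ is even. Every element of $H^1(\Omega)$ has an even extension in $H^1(\T)$, so $\PP\mathbf f$ is orthogonal on $\Omega$ to all gradients. Thus we recover the Helmholtz-Leray decomposition on $\Omega$, including its boundary condition. From now on we work on $\T$, and we take $P$ with mean zero.

\begin{definition}\label{def}
A strong solution on $[0,T]$ is a function $\phi\in Y_T$ such that $\phi(0)=\phi^0$, $\phi_t\in L^2(0,T;H)$, and $\phi_t+\vv\cdot\nabla\phi=\Delta\mu$ in $H$ for almost every $t$, where $\mu=\phi^3-\phi-\Delta\phi$ and $\vv=\PP(\mu\nabla\phi)$.
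\end{definition}

The regularity of $\mu$, $\vv$ and $P$ in Theorem \ref{t1} holds for every $\phi\in Y_T$. Indeed, $H^2$ is an algebra, so $\mu\in C([0,T];H)\cap L^2(0,T;V)$, and then
$$
\|\vv\|_1+\|P\|_2\le C\|\mu\nabla\phi\|_1\le C\|\mu\|_2\|\phi\|_2\in L^2(0,T).
$$

Since $\mu\nabla\phi+\Div(\nabla\phi\otimes\nabla\phi)$ is the gradient of $\frac14(\phi^2-1)^2+\frac12|\nabla\phi|^2$, we have $\vv=-\PP\Div(\nabla\phi\otimes\nabla\phi)$. The system is therefore equivalent to
\begin{equation}\label{eq}
\phi_t+\LL\phi=N(\phi),\qquad \LL=\Delta^2+\Delta,\quad N(\phi)=B(\phi,\phi,\phi),
\end{equation}
where
$$
B(f,g,h)=\Delta(fgh)+\big(\PP\Div(\nabla f\otimes\nabla g)\big)\cdot\nabla h .
$$
For the rest of the paper we fix
$$
s=1+\frac d3,\qquad q=\frac8{3-s},
$$
so that $(s,q)=(5/3,6)$ in 2D and $(s,q)=(2,8)$ in 3D. In the two lemmas below, $K\ge1$ is one constant depending only on $\Omega$.

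\begin{lemma}\label{cubic}
$B$ extends to a bounded trilinear map $(H^s_e)^3\to H^{-1}_e$, and for every $\rho\ge0$,
$$
\|e^{\rho\Lambda}B(f,g,h)\|_{-1}\le K\|e^{\rho\Lambda}f\|_s\|e^{\rho\Lambda}g\|_s\|e^{\rho\Lambda}h\|_s .
$$
\end{lemma}

\begin{proof}
By density it suffices to consider trigonometric polynomials. For these,
$$
B(f,g,h)_k=\sum_{a+b+c=k}\sigma\,f_ag_bh_c,\qquad
\sigma=-|k|^2+(p\cdot b)(a\cdot\Pi_pc),\quad p=a+b.
$$
The symbol $\sigma$ is real and invariant under coordinate reflections, so $B$ preserves real even functions. View all vectors in $\mathbb R^3$. Since $k=p+c$,
\begin{equation}\label{cancel}
|p|\,|\Pi_pc|=|p\times c|=|k\times c|\le|k|\,|c| .
\end{equation}
Together with $|k|\le3\br a\br b\br c$, this gives
\begin{equation}\label{symbol}
|\sigma|\le4\br k\br a\br b\br c .
\end{equation}
Put $\tilde f=\sum_a\br a e^{\rho\br a}|f_a|e^{ia\cdot x}$, and define $\tilde g,\tilde h$ in the same way. As $\br k\le\br a+\br b+\br c$, inequality \eqref{symbol} yields
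$$
\br k^{-1}e^{\rho\br k}|B(f,g,h)_k|\le4(\tilde f\tilde g\tilde h)_k .
$$
By Parseval's identity and H\"older's inequality,
$$
\|e^{\rho\Lambda}B(f,g,h)\|_{-1}\le4\|\tilde f\|_{L^6}\|\tilde g\|_{L^6}\|\tilde h\|_{L^6}.
$$
Finally, $\|\tilde f\|_{L^6}\le C\|\tilde f\|_{d/3}=C\|e^{\rho\Lambda}f\|_s$ by \eqref{sob}.
\end{proof}

The second lemma is about the linear equation. Given $0<\tau\le1$, define
$$
|u|_{r,\theta}=\sup_{0\le t\le\tau}\|e^{\theta t^{1/4}\Lambda}u(t)\|_r,\qquad\theta\in\{0,1\}.
$$
We use $\theta=1$ to construct solutions and $\theta=0$ to prove uniqueness.

\begin{lemma}\label{lin}
Let $u^0\in V$, let $g:[0,\tau]\to H^{-1}_e$ be bounded and measurable, and put
$u(t)=e^{-t\LL}u^0+\int_0^te^{-(t-\xi)\LL}g(\xi)\,d\xi$. Then
\begin{equation}\label{lin1}
|u|_{r,\theta}\le K\|u^0\|_r+K\tau^{(3-r)/4}|g|_{-1,\theta},\qquad r\in\{s,2\}.
\end{equation}
If $|g|_{-1,1}<\infty$, then $u\in Y_\tau$, $u_t=g-\LL u\in L^2(0,\tau;H)$, and
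\begin{equation}\label{lin2}
\|u\|_{Y_\tau}\le K\big(\|u^0\|_2+|g|_{-1,1}\big).
\end{equation}
\end{lemma}

\begin{proof}
The symbol of $\LL$ satisfies $|k|^4-|k|^2\ge\frac12\br k^4-\frac52$. Let $0\le\xi<t\le1$ and $y=(t-\xi)^{1/4}\br k$. Since $t^{1/4}-\xi^{1/4}\le(t-\xi)^{1/4}$, for $0\le n\le3$ we have
\begin{equation}\label{ker}
\br k^ne^{\theta(t^{1/4}-\xi^{1/4})\br k}e^{-(t-\xi)(|k|^4-|k|^2)}
\le\frac{y^ne^{5/2+y-y^4/2}}{(t-\xi)^{n/4}}\le\frac{C}{(t-\xi)^{n/4}} .
\end{equation}
Apply this with $n=0$, $\xi=0$ to $u^0$, and with $n=r+1$ to $g$. Integration in $\xi$ gives \eqref{lin1}.

Next, $\br k\le t^{-1/4}e^{t^{1/4}\br k}$ implies $\|g(t)\|\le t^{-1/4}|g|_{-1,1}$. Hence $\|g\|_{L^2(0,\tau;H)}\le C|g|_{-1,1}$. With $G_k(t)=e^{-t\br k^4/2}$ for $t\ge0$, we have $|u_k|\le C(G_k|u_k^0|+G_k*|g_k|)$. Since $\|G_k\|_{L^2}=\br k^{-2}$ and $\|G_k\|_{L^1}=2\br k^{-4}$, Young's convolution inequality gives
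$$
\br k^2\|u_k\|_{L^\infty(0,\tau)}+\br k^4\|u_k\|_{L^2(0,\tau)}\le C\big(\br k^2|u^0_k|+\|g_k\|_{L^2(0,\tau)}\big).
$$
Squaring and summing, we see that the Fourier series of $u$ converges in $Y_\tau$ and that \eqref{lin2} holds. The equation $u_t=g-\LL u$ holds mode by mode.
\end{proof}

\section{Local existence in 2D and 3D}

\begin{proposition}\label{loc}
Let $R\ge1$ and $\tau=\tau(R)=c_0R^{-q}$, where $c_0=(24K^4)^{-q/2}$. Every $\phi^0\in V$ with $\|\phi^0\|_s\le R$ has a strong solution on $[0,\tau]$. The solutions constructed from two such data satisfy
\begin{equation}\label{lip}
|\phi-\psi|_{2,1}+\|\phi-\psi\|_{Y_\tau}\le C_1R^2\|\phi^0-\psi^0\|_2,\qquad C_1=C_1(\Omega)\ge1.
\end{equation}
\end{proposition}

\begin{proof}
Define
$$
\Phi(\phi^0,\phi)(t)=e^{-t\LL}\phi^0+\int_0^te^{-(t-\xi)\LL}N(\phi(\xi))\,d\xi .
$$
Suppose that $|\phi|_{s,\theta},|\psi|_{s,\theta}\le2KR$. By trilinearity and Lemma \ref{cubic},
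\begin{equation}\label{Nlip}
|N(\phi)-N(\psi)|_{-1,\theta}\le12K^3R^2|\phi-\psi|_{s,\theta}.
\end{equation}
We chose $\tau$ so that $12K^4R^2\tau^{(3-s)/4}=\frac12$. Thus \eqref{lin1} gives
\begin{equation}\label{contr}
|\Phi(\phi^0,\phi)-\Phi(\psi^0,\psi)|_{s,\theta}\le K\|\phi^0-\psi^0\|_s+\tfrac12|\phi-\psi|_{s,\theta}.
\end{equation}

Take $\theta=1$, and consider the complete metric space of measurable $\phi:[0,\tau]\to H^s_e$ with $|\phi|_{s,1}\le2KR$. By \eqref{contr} with $\psi^0=\psi=0$, the map $\Phi(\phi^0,\cdot)$ sends this space into itself. By \eqref{contr} with $\psi^0=\phi^0$, it is a contraction. Its fixed point $\phi$ satisfies $|N(\phi)|_{-1,1}<\infty$, so it is a strong solution by Lemma \ref{lin}.

For two fixed points, \eqref{contr} gives $|\phi-\psi|_{s,1}\le2K\|\phi^0-\psi^0\|_2$. Insert this in \eqref{Nlip}, and apply \eqref{lin1} with $r=2$ and \eqref{lin2} to $\phi-\psi$. The result is \eqref{lip}.
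\end{proof}

This proves Theorem \ref{t1} in 3D.

\section{Uniqueness and continuous dependence}

Solving \eqref{eq} mode by mode shows that every strong solution satisfies $\phi=\Phi(\phi^0,\phi)$. Let $\phi,\psi$ be strong solutions on $[0,T]$ with the same data, and let $R\ge1$ bound their $H^s$ norms. Inequality \eqref{contr} with $\theta=0$ remains valid on intervals shorter than $\tau(R)$, and it gives $\phi=\psi$ up to time $\min\{\tau(R),T\}$. Finitely many repetitions prove uniqueness.

Consequently each $\phi^0\in V$ has a maximal solution on an interval $[0,\Tm)$. Restarting at time $t$, we obtain from Proposition \ref{loc}
\begin{equation}\label{life}
\Tm-t\ge c_0\big(1+\|\phi(t)\|_s\big)^{-q},\qquad0\le t<\Tm .
\end{equation}

For continuous dependence, put $R=1+\sup_{[0,T]}\|\phi\|_2$ and $n=\lceil T/\tau(R)\rceil$, and suppose that $(C_1R^2)^n\|\phi^0-\psi^0\|_2\le1$. By \eqref{lip} and induction, at each time $j\tau(R)$ with $j<n$ the two solutions differ in $H^2$ by at most $(C_1R^2)^j\|\phi^0-\psi^0\|_2\le1$. So Proposition \ref{loc} applies to both on the next interval. Adding the $n$ estimates \eqref{lip} proves Theorem \ref{t2}.

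\begin{remark}
In \cite{LTZ} the distance between solutions is measured in $H^1$. This version also follows from \eqref{symbol}. The embedding $L^{6/5}\subset H^{-1}$ gives, with $\rho=0$,
$$
\|B(f,g,h)\|_{-2}\le C\|\tilde f\tilde g\tilde h\|_{L^{6/5}}\le C\|f\|_1\|g\|_2\|h\|_2,
$$
and likewise with $f,g,h$ permuted on the right. For solutions bounded by $R$ in $H^2$, \eqref{ker} then yields $|\phi-\psi|_{1,0}\le C\|\phi^0-\psi^0\|_1+CR^2\tau^{1/4}|\phi-\psi|_{1,0}$. One takes $\tau$ small and iterates.
\end{remark}

\section{Higher order and Gevrey regularity}

Let $R\ge1$ bound $\|\phi\|_2$ on $[0,T]$, and let $\tau=\tau(R)$. Apply \eqref{lip} with $\psi=0$, starting at time $\max\{0,t-\tau\}$. This gives \eqref{gev} with $M=C_1R^3$. Since $y^n\le n!\,e^y$ for $y\ge0$,
\begin{equation}\label{smooth}
\|\phi(t)\|_{2+n}\le n!\,\rho(t)^{-n}M,\qquad n=0,1,2,\dots,
\end{equation}
so $\phi(t)$ is analytic for $t>0$. As $\rho(t)^{-4}\le(1+T/\tau)/t$, the cases $n=2$ and $n=4$ give
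$$
\|\phi(t)\|_4^2\le C(T)t^{-1},\qquad\|\phi(t)\|_6^2\le C(T)t^{-2},
$$
with $C(T)=576M^2(1+T/\tau)^2$. These imply \eqref{high}, and Theorem \ref{t3} is proved.

\begin{remark}
The Gevrey class used in \cite{LTZ} is $G_t^2=D(\Lambda^4e^{t\Lambda})$, with $t$ restarted from zero after each short time interval. Since $\rho(t)>t$ for $0<t\le\tau$, \eqref{gev} places $\phi(t)$ in this class already for $\phi^0\in V$. If $\phi^0\in W$, the $G_t^2$ norm also stays bounded as $t\to0$. To see this, run Section 3 with an extra factor $\Lambda^2$ in every norm. Lemma \ref{lin} is unaffected, and Lemma \ref{cubic} persists because $\br{a+b+c}\le3\br a\br b\br c$.
\end{remark}

\section{Global existence in 2D}

{\bf Step 1.} By \eqref{smooth} and interpolation, $\phi$ is continuous on $(0,\Tm)$ with values in every $H^n$. By \eqref{eq}, so is $\phi_t$. The following computations, valid for $d=2,3$, are therefore classical. Let
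$$
E=\frac12\|\nabla\phi\|^2+\frac14\|\phi^2-1\|^2 ,
$$
which is continuous on $[0,\Tm)$. Because $(\vv,\mu\nabla\phi)=\|\vv\|^2$,
\begin{equation}\label{energy}
\frac{dE}{dt}=(\mu,\phi_t)=-\|\nabla\mu\|^2-\|\vv\|^2 .
\end{equation}
The definition of $\mu$ gives
\begin{equation}\label{ell}
(\nabla\mu,\nabla\phi)=\|\Delta\phi\|^2+\int_\T(3\phi^2-1)|\nabla\phi|^2 .
\end{equation}
By \eqref{energy}, $\|\phi\|_1$ is bounded and $\|\nabla\mu\|^2$ is integrable on $(0,\Tm)$. By \eqref{ell}, $\|\Delta\phi\|^2\le\|\nabla\mu\|\|\nabla\phi\|+\|\nabla\phi\|^2$. Interpolating, we find
\begin{equation}\label{six}
\|\phi\|_{5/3}^6\le\|\phi\|_1^2\|\phi\|_2^4\le C\big(1+\|\nabla\mu\|^2\big),
\end{equation}
with $C$ depending only on $\Omega$ and $E(0)$.

{\bf Step 2.} Let $d=2$, so that $s=5/3$ and $q=6$. If $\Tm$ were finite, then \eqref{life} and \eqref{six} would give
$$
\frac{c_0}{\Tm-t}\le\big(1+\|\phi(t)\|_{5/3}\big)^6\le C\big(1+\|\nabla\mu(t)\|^2\big).
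$$
The right side is integrable on $(0,\Tm)$ and the left side is not. Hence $\Tm=\infty$, and Theorem \ref{t1} is proved.

\section{Long-time dynamics}

The average of $\phi$ is conserved, since $\phi_t=\Div(\nabla\mu-\phi\vv)$. Let $\lambda_1=\pi^2/L^2$ be the least nonzero value of $|k|^2$. Then
$$
\lambda_1\|\nabla\phi\|^2\le\|\Delta\phi\|^2,\qquad\lambda_1\|\phi-\bar\phi\|\le\|\Delta\phi\|.
$$
Testing the equation with $\phi-\bar\phi$ gives $\frac12\frac d{dt}\|\phi-\bar\phi\|^2=-(\nabla\mu,\nabla\phi)$. By \eqref{ell}, at every positive time at which $3\phi^2-1\ge-\kappa$ on $\T$, with $0\le\kappa<\lambda_1$, we have
\begin{equation}\label{L2}
\frac12\frac d{dt}\|\phi-\bar\phi\|^2+\Big(1-\frac\kappa{\lambda_1}\Big)\|\Delta\phi\|^2\le0 .
\end{equation}

\subsection{Small initial perturbations in 2D and 3D}

Under the hypothesis of Theorem \ref{t4}, choose $\kappa\in[0,\lambda_1)$ with $3\bar\phi^2-1>-\kappa$. By \eqref{sob} there is $\eta\in(0,1]$ such that $\|f-\bar\phi\|_2\le\eta$ implies $3f^2-1\ge-\kappa$. Put
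$$
R=1+|\bar\phi|,\qquad\tau=\tau(R),\qquad\beta=\lambda_1(\lambda_1-\kappa).
$$
Suppose that $\|\phi^0-\bar\phi\|_2\le\delta<\eta$. Let $[0,T_1)$, with $T_1\le\Tm$, be the largest interval on which $\|\phi-\bar\phi\|_2<\eta$. On this interval $\|\phi\|_2\le R$, and \eqref{L2} gives $\|\phi(t)-\bar\phi\|\le\delta e^{-\beta t}$.

For $t\le\tau$, apply \eqref{lip} with the constant solution $\psi=\bar\phi$ to get $\|\phi(t)-\bar\phi\|_2\le C\delta$. For $\tau\le t<T_1$, \eqref{smooth} gives $\|\phi(t)-\bar\phi\|_4\le C$, and we use the interpolation inequality $\|f\|_2^2\le\|f\|\|f\|_4$. In both cases
$$
\|\phi(t)-\bar\phi\|_2^2\le C_2\,\delta e^{-\beta t},\qquad0\le t<T_1,
$$
where $C_2$ depends only on $\bar\phi$ and $\Omega$. Choose $\delta$ so that $C_2\delta\le\eta^2/4$. Then $T_1=\Tm$ by continuity, and $\Tm=\infty$ by \eqref{life}. This proves Theorem \ref{t4}.

\subsection{Large initial perturbations in 2D}

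If $L<\pi$, then $\lambda_1>1$, so \eqref{L2} holds with $\kappa=1$ for all $t>0$. The solution is global by Theorem \ref{t1}, and integration gives $\int_0^\infty\|\Delta\phi\|^2dt<\infty$. Since $\|\phi-\bar\phi\|_2\le C\|\Delta\phi\|$, there is a time $t_0$ at which $\phi(t_0)$ satisfies the smallness condition of Theorem \ref{t4}. The other hypothesis, $3\bar\phi^2-1>-\lambda_1$, holds automatically. So \eqref{decay} holds for $t\ge t_0$, and then for all $t\ge0$ after enlarging $C$. This proves Theorem \ref{t5}.

\section{Conclusion}

The cancellation \eqref{cancel} makes the Cahn-Hilliard-Hele-Shaw system a semilinear equation on $H^{1+d/3}$. Existence, uniqueness, stability and analyticity all follow from the single inequality \eqref{contr}, and global existence in 2D needs only the energy law in addition. The argument uses the rectangular geometry and the constant coefficients of \cite{LTZ}. We make no claim about the more general settings of \cite{WZ,JWZ,G}, or about global regularity for large data in 3D.

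\end{document}
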